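\documentclass[aps,pre,onecolumn,nofootinbib,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ut}{u_\mathrm{traj}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Wulff construction for space-time bubbles and the tails of subsystem observables in kinetically constrained models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jack, Garrahan and Chandler [J. Chem. Phys. 125, 184509 (2006)] argued that inactive space-time bubbles in the one-dimensional Fredrickson-Andersen (FA) model cost only surface free energy, and that they give exponential tails to observables measured in a window of size $L\times T$. We determine these tails exactly, to leading exponential order, when $L$ and $T$ diverge at a fixed ratio. For the FA and East models at every temperature, we prove that the magnetisation, activity and dynamical action obey one large deviation principle of surface order. Its rate function follows from a Wulff construction and has two square-root branches joined by a linear one. We also obtain the distribution of bubble sizes, and the position of the first-order transition in biased ensembles, for every aspect ratio. For the FA model at low temperature, all constants are evaluated.
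\end{abstract}

\maketitle

\section{Introduction}

Trajectories of glass formers contain large regions in which nothing relaxes. Refs.~\cite{MGC,JGC} interpret these ``bubbles'' as droplets of an inactive phase that coexists with the equilibrium dynamics. For the one-dimensional FA model \cite{FA}, Ref.~\cite{JGC} assigned to a bubble of width $l$ and duration $t$ the phenomenological free energy
\begin{equation}
\sigma_1 l+\sigma_2 t+\mu lt+\Lambda(l-vt)^2 ,
\label{ansatz}
\end{equation}
and argued that $\mu=0$. This accounted for simulations in which the density of excitations, averaged over $L$ sites and a time $T$, had an exponential tail with gradient proportional to $\max(L,vT)$. Our aim is to derive the whole distribution from the microscopic dynamics.

Most later work sends $T$ to infinity before $L$. In that limit there is a first-order transition in trajectory space \cite{GJLPDW}. Bodineau and Toninelli \cite{BT} proved upper and lower bounds of surface order, with different constants, on the probability of low activity. Effective models with random-walk interfaces describe the finite-size scaling \cite{BLT,NJL}.

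Less is known when $L$ and $T$ are comparable, as they are in Ref.~\cite{JGC}. Jack, Nemoto and Lecomte \cite{JNL} conjectured that this regime has a large deviation principle with speed $L$ and a non-convex rate function that depends on the aspect ratio. Simulations of the East model \cite{JE} show that a completely inactive window has a cost linear in $L$ and $T$ \cite{KGM}. That cost is known exactly for a deterministic circuit \cite{KDG}. For stochastic East dynamics at infinite temperature, Ref.~\cite{DGK} gives bounds on it that do not match.

Here we prove such a large deviation principle and find its rate function (Theorem~\ref{main}). The model enters through one function $\sigma(\theta)$, which describes a single wall between the phases. As consequences we obtain the form that replaces (\ref{ansatz}), and the transition point of the biased ensembles. For the FA model we also compute $\sigma$ at low temperature (Theorem~\ref{lowT}).

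The geometry is that of an Ising droplet \cite{DKS} confined to a box, a variational problem solved by Schonmann and Shlosman \cite{SS}. We use the entropy method of hydrodynamic limits \cite{KL} and, as in Ref.~\cite{BT}, we count interfaces by means of a spectral gap. The new task is to find the exact cost of interfaces that move, when any number of bubbles may be present. Laws of large numbers for a single front are known for the East model \cite{Blondel,GLM}, and for the FA model at high excitation density \cite{BDT}. We do not need them.

Section~\ref{sec:model} defines the models and states the main result. Section~\ref{sec:wulff} derives it from three propositions and draws the consequences. Section~\ref{sec:tension} estimates the surface tension. The propositions are proved in the appendices.

\section{Models, walls and observables}
\label{sec:model}

Consider spins $n_i\in\{0,1\}$, $i\in\mathbb{Z}$. We call a site excited if $n_i=1$ and empty otherwise. Spin $i$ flips from $0$ to $1$ at rate $\lambda f_i$, and from $1$ to $0$ at rate $f_i$. Here $\lambda=e^{-\beta}\in(0,1]$ and
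\begin{equation}
f_i=n_{i-1}+n_{i+1}-n_{i-1}n_{i+1}\quad\hbox{(FA)},\qquad f_i=n_{i-1}\quad\hbox{(East)}.
\end{equation}
Both models are reversible with respect to the product measure $\nu$ of density $c$, where
\begin{equation}
c=\frac{\lambda}{1+\lambda},\qquad a\equiv-\ln(1-c)=\ln(1+\lambda).
\end{equation}
Thus $l$ given sites are empty with probability $e^{-al}$. We write $\PP$ and $\EE$ for the process started from $\nu$. Norms and inner products are those of $L^2(\nu)$.

The Dirichlet form is $\cD(\psi)=c\sum_i\nu[f_i(\nabla_i\psi)^2]$, where $\nabla_i\psi$ is the change in $\psi$ when spin $i$ flips. We use one published result about these models \cite{AD,CMRT}: there is $\gamma>0$ such that the East model satisfies
\begin{equation}
\gamma\,\mathrm{Var}_\nu(\psi)\le\cD(\psi),
\label{gap}
\end{equation}
both on $\mathbb{Z}$ and on every finite interval whose first spin is always facilitated. The FA form dominates the East form and its mirror image.

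We generate the dynamics with a rate-one clock at each site. A disturbance can cross $d$ given sites in time $t$ only if their clocks ring in order, and
\begin{equation}
\mathrm{Prob}(d\hbox{ given clocks ring in order within time }t)\le(et/d)^d .
\label{speed}
\end{equation}

A \emph{gap} is a maximal run of empty sites, and its \emph{walls} are the excitations that bound it. The length of a gap changes in unit steps. Gaps never split or merge, so each can be followed in time. While a gap has length at least two, its two sides do not interact across it. Let $k$ be the number of mobile walls of a gap. Then $k=2$ for FA, while $k=1$ for East, where the right wall cannot move.

\subsection{Free energy of a wall}

Place an excitation at the origin, with equilibrium spins to its left and empty sites to its right. Let $X_t$ be the position of the rightmost excitation. For $0\le\theta\le a$ define
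\begin{equation}
z_t(\theta)=\EE\,e^{-\theta X_t},\qquad
\sigma(\theta)=-k\limsup_{t\to\infty}\frac1t\ln z_t(\theta).
\label{sigma}
\end{equation}
Appendix~\ref{app:lower} shows that the limit exists. The wall jumps at rate at most two, so for $t\ge1$ the convex functions $t^{-1}\ln z_t$ are uniformly Lipschitz on $[0,a]$. Hence $\sigma$ is concave and Lipschitz, and
\begin{equation}
z_t(\theta)^k\le e^{-t\sigma(\theta)+o(t)}\quad\hbox{uniformly in }\theta.
\label{unif}
\end{equation}

Let $\xi=(\xi_1,\xi_2,\dots)$ list the spins behind the wall. Put $\psi^1(\xi)=\psi(1,\xi_1,\xi_2,\dots)$, and define $\psi^0$ likewise. The wall advances at rate $\lambda$ and retreats at rate $\xi_1$. Therefore $\EE_\xi[e^{-\theta X_t}\psi(\xi(t))]=(e^{t\cL_\theta}\psi)(\xi)$, where
\begin{equation}
\langle\phi,\cL_\theta\psi\rangle=pe^{-\kappa}\langle\phi,\psi^1\rangle+pe^{\kappa}\langle\phi^1,\psi\rangle-\lambda\langle\phi,\psi\rangle-c\langle\phi^1,\psi^1\rangle-\cD(\phi,\psi).
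\label{form}
\end{equation}
Here $p=\sqrt{\lambda c}$ and $\kappa=\theta-a/2$. The last term describes the spins $\xi$ with the wall held fixed, and it satisfies (\ref{gap}).

By (\ref{form}), the adjoint of $\cL_\theta$ is $\cL_{a-\theta}$. This gives a symmetry of Gallavotti-Cohen type \cite{LS}:
\begin{equation}
z_t(\theta)=z_t(a-\theta),\qquad \sigma(\theta)=\sigma(a-\theta),\qquad\sigma(0)=\sigma(a)=0 .
\end{equation}
We need three constants,
\begin{equation}
\Sigma=\sigma(a/2)=\max\sigma,\qquad w=\int_0^a\sigma(\theta)\,d\theta,\qquad \bar w=a\Sigma-w .
\end{equation}
Section~\ref{sec:tension} shows that $\Sigma>0$, so all three are positive.

\subsection{Distribution of window observables}

The window consists of the sites $1,\dots,L$ and the times $[0,T]$. We take $L=\lfloor\ell N\rfloor$ and $T=\tau N$, with $\ell,\tau>0$ fixed and $N\to\infty$. A quantity is \emph{negligible} if it is eventually smaller than $e^{-CN}$ for every $C$, and an event is negligible if its probability is.

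Let $O_i$ and $O_i'$ be translates of two local functions, with $O_i=0$ on the empty configuration. We consider observables
\begin{equation}
\mathcal{O}=\sum_{i=1}^L\Big[\int_0^TO_i\,dt+\sum_{\mathrm{flips\ of\ }i}O_i'\Big],\qquad \ut=\frac{\mathcal{O}}{\EE\,\mathcal{O}},
\end{equation}
with $O_i'$ evaluated just before the flip and $\EE\,\mathcal{O}\neq0$. The box magnetisation $m$ of Ref.~\cite{JGC} is an example, with $\ut=m/c$. So are the number of flips and the dynamical action of that paper, without its boundary terms.

Put $r_*=\min(L/\Sigma,\,T/a)$. For $0\le A\le LT$ define
\begin{equation}
F(A)=\begin{cases}
2\sqrt{wA}, & A\le wr_*^2,\\[2pt]
wr_*+A/r_*, & wr_*^2\le A\le LT-\bar wr_*^2,\\[2pt]
aL+\Sigma T-2\sqrt{\bar w(LT-A)}, & A\ge LT-\bar wr_*^2 .
\end{cases}
\label{F}
\end{equation}

\begin{theorem}\label{main}
In the FA and East models, at any temperature, each such observable satisfies
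\begin{equation}
-\ln\PP(\ut\le u)=F\big((1-u)LT\big)+o(N),\qquad 0\le u\le1 .
\label{ldp}
\end{equation}
For every $\epsilon>0$, the event $\ut\notin[-\epsilon,1+\epsilon]$ is negligible. So is the event that the values of $\ut$ for two given observables differ by more than $\epsilon$.
\end{theorem}

Since $F$ is continuous, strictly increasing and of order $N$, this is a full large deviation principle with speed $N$. The rate function is concave near $u=1$ and convex near $u=0$. Between them the tail is exponential, and for the magnetisation its gradient is
\begin{equation}
\frac{LT}{c\,r_*}=\frac ac\max(L,v_*T),\qquad v_*=\Sigma/a .
\label{slope}
\end{equation}
This proves the law observed in Ref.~\cite{JGC}, where the value $aL/c$ for wide windows was also estimated heuristically. The exponential branch covers a fraction $1-\min(L/v_*T,\,v_*T/L)$ of the interval $0\le u\le1$, so it disappears at the crossover $L=v_*T$.

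At $u=0$, the theorem says that a window with no flips has probability $e^{-aL-\Sigma T+o(N)}$. This fixes the space-time solvation free energy studied in Refs.~\cite{KGM,DGK}.

\section{Bubble action and Wulff construction}
\label{sec:wulff}

\subsection{Reduction to the inactive length}

By (\ref{speed}), replacing $\mathbb{Z}$ by a ring of $M=\lceil N\sqrt{\ln N}\rceil$ sites changes the trajectory within distance $O(N)$ of the window only on a negligible event. We work on this ring, where the empty configuration counts as one gap. Constants $C$ do not depend on $N$.

Call a gap \emph{long} if its length is at least $\rho=\lceil N^{1/3}\rceil$. Let $\cN$ be the number of long gaps, $G$ their total length, and $V$ the number of window sites that they contain. With $N'=N/\sqrt{\ln N}$, put
\begin{equation}
G^*=\sum_{\rm gaps}(\hbox{length}-N')_+ .
\end{equation}
The first proposition says that every observable measures the inactive area.

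\begin{proposition}\label{replace}
For every $\epsilon>0$, the following events are negligible:
\[
\Big|\ut-1+\frac1{LT}\int_0^TV\,dt\Big|>\epsilon,\qquad\qquad N'\int_0^T\cN\,dt>\epsilon N^2 .
\]
\end{proposition}

The second bounds the probability of a history of the inactive length, however that length is shared among bubbles. For $g:[0,T]\to[0,\infty)$ and $0<\vartheta\le a$, define
\begin{equation}
\cW_\vartheta[g]=\sup_{\theta(\cdot)}\Big\{\int_{[0,T]}g\,|d\theta|+\int_{\{g>0\}}\sigma(\theta(t))\,dt\Big\}.
\label{W}
\end{equation}
The supremum is over non-increasing functions equal to $\vartheta$ for $t<0$ and to $0$ for $t>T$.

\begin{proposition}\label{upper}
Let $x_N,y_N\ge0$ be $O(N)$, and let $B_N$ be sets of configurations with $\nu(B_N)\le e^{-y_N}$. Then
\[
\PP\big(n(0)\in B_N,\ \cW_\vartheta[G^*]\ge x_N\big)\le\exp\big[-x_N-(1-\vartheta/a)y_N+o(N)\big].
\]
\end{proposition}

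The third constructs one bubble of prescribed shape. Its cost per unit time, when it widens at rate $v$, is
\begin{equation}
\Phi(v)=\max_{0\le\theta\le a}[\theta v+\sigma(\theta)].
\end{equation}
This function is non-decreasing and $a$-Lipschitz. It satisfies $0\le\Phi(v)\le av_++\Sigma$ and $\Phi(v)=av+\Phi(-v)$.

\begin{proposition}\label{lower}
Let $g(t)=Ng_0(t/N)\ge0$ on $[0,\Theta]$, with $g_0$ and $\Theta/N$ fixed, and with Lipschitz constant at most $\sigma'(0^+)$. Let $I_t$ be an interval of length $g(t)$ with fixed centre (FA) or fixed right end (East). For every $\delta>0$, the probability that one gap contains the $\delta N$-neighbourhood of $I_t$ for all $t\le\Theta$ is at least $e^{-S[g]-4a\delta N-o(N)}$, where
\[
S[g]=ag(0)+\int_0^\Theta\Phi(\dot g)\,dt .
\]
\end{proposition}

\subsection{Derivation of the distribution}

We now prove Theorem~\ref{main}. Its last two statements follow directly from Proposition~\ref{replace}.

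For $\Theta\ge ra>0$, let $\theta_{r,\Theta}(t)$ be the following function on $[0,\Theta]$. It falls from $a$ to $a/2$ with slope $-1/r$, stays at $a/2$ for a time $\Theta-ra$, and then falls to $0$ with the same slope.

\emph{Lower bound on the probability.} For $r\Sigma\le l\le L$ and $ra\le\Theta\le T$, take the profile
\begin{equation}
g(t)=l-r\Sigma+r\,\sigma\big(\theta_{r,\Theta}(t)\big).
\label{shape}
\end{equation}
This is an $l\times\Theta$ rectangle, rounded by arcs of the graph of $\sigma$, and it fits in the window. For almost every $t$, the maximum defining $\Phi(\dot g)$ is attained at $\theta_{r,\Theta}(t)$. Integration by parts then gives
\begin{equation}
\int_0^\Theta g\,dt=l\Theta-\bar wr^2,\qquad S[g]=al+\Sigma\Theta-2\bar wr .
\end{equation}
We obtain area $A$ and action $F(A)$ on the three branches of (\ref{F}) by choosing, respectively:
\begin{itemize}
\item $l=r\Sigma$ and $\Theta=ra$ with $r\le r_*$, which is the free Wulff shape;
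\item $r=r_*$, so that one of $l,\Theta$ is fixed and the other varies;
\item $l=L$ and $\Theta=T$ with $r\le r_*$.
\end{itemize}
For $u>0$, apply Propositions~\ref{replace} and~\ref{lower} with $A$ slightly larger than $(1-u)LT$, and use the continuity of $F$. For $u=0$, take $g\equiv L$ on $[0,T]$. This forces $\mathcal{O}=0$ and has action $aL+\Sigma T$. In both cases we finish by letting $\delta\to0$.

\emph{Upper bound on the probability.} We claim that every measurable $g:[0,T]\to[0,L]$ with integral $A>0$ satisfies
\begin{equation}
\cW_a[g]\ge F(A).
\label{iso}
\end{equation}
Let $\Theta$ be the measure of $\{g>0\}$. In (\ref{W}), use $\theta_{r,\Theta}$, run on a clock that advances only while $g>0$. The flat part of $\theta_{r,\Theta}$ carries area at most $L(\Theta-ra)$. So, for $r\le\Theta/a$,
\begin{equation}
\cW_a[g]\ge A/r+wr-(L/r-\Sigma)(\Theta-ra).
\label{calib}
\end{equation}
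Taking $r=\Theta/a$ gives $\cW_a[g]\ge2\sqrt{wA}$, which is the first branch.

Now suppose that $r\le r_*$ and $wr^2\le A$. Then (\ref{calib}) holds with $T$ in place of $\Theta$. If $r\le\Theta/a$, this is because $L/r\ge\Sigma$. If $r>\Theta/a$, use (\ref{calib}) at $\Theta/a$, and note that $A/r+wr$ decreases for $r\le\sqrt{A/w}$. The choice $r=r_*$ gives the second branch. The choice $r=\sqrt{(LT-A)/\bar w}$ gives the third, with $r\to0$ if $A=LT$. This proves (\ref{iso}).

Finally, $V\le\min(G^*,L)+N'\cN$. By Proposition~\ref{replace}, outside a negligible event, $\ut\le u$ implies that $\min(G^*,L)$ has integral at least $(1-u-\epsilon)LT$. For $u<1$ and small $\epsilon$ we then have $\cW_a[G^*]\ge F((1-u-\epsilon)LT)$. Proposition~\ref{upper} with $\vartheta=a$ gives the upper bound as $\epsilon\to0$. At $u=1$ the upper bound is trivial. \epf

\subsection{Bubble sizes and biased ensembles}

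Let $P_{\rm bubble}(L,T)$ be the probability that the origin lies, at time zero, in a gap that keeps length at least two throughout $[0,T]$ and has length at least $L$ at some time in that interval.

\begin{corollary}\label{bubble}
$-\ln P_{\rm bubble}(L,T)=aL+T\,\Phi(-2L/T)+o(N)$.
\end{corollary}

\pf The leading term equals $\max_{\theta\le a/2}[(a-2\theta)L+T\sigma(\theta)]$.

Insert $\lceil N'\rceil$ extra empty sites at the right end of the initial gap. This costs a factor $e^{-o(N)}$ and does not affect the motion of the walls on the event considered. Initial gaps longer than $M/4$ are negligible, so we may pass to the ring. We now have $G^*>0$ throughout, and $G^*\ge L$ at some time $t_*$. In (\ref{W}), take the function equal to $a-\theta$ on $[0,t_*)$ and to $\theta$ on $[t_*,T]$. Proposition~\ref{upper} gives the upper bound on the probability.

For the lower bound, put $v=\min(2L/T,\sigma'(0^+))$. Apply Proposition~\ref{lower} to $g(t)=L-v|t-T/2|$. Its action is $aL+T\Phi(-v)$, and $\Phi(-v)=\Phi(-2L/T)$. \epf

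The bubble free energy is thus homogeneous of degree one in its two arguments. This confirms that $\mu=0$ in (\ref{ansatz}), and it rules out a shape term with constant $\Lambda>0$.

Next let $\mathcal{O}\ge0$, and reweight trajectories by $e^{-hLT\ut}$ with $hN>0$ fixed. For the number of flips this is the $s$-ensemble \cite{GJLPDW}. For the action it is the $b$-ensemble of Ref.~\cite{JGC}.

\begin{corollary}\label{bias}
Let
\begin{equation}
h_c=\frac{aL+\Sigma T+\sqrt{(aL-\Sigma T)^2+4wLT}}{2LT}.
\label{hc}
\end{equation}
In the biased ensemble, $\ut$ concentrates at $1$ if $\lim h/h_c<1$, and at $\bar w/(h^2LT)$ if $\lim h/h_c>1$.
\end{corollary}

\pf The weight is bounded, so by Varadhan's lemma $(1-\ut)LT$ concentrates on the maximisers of $hA-F(A)$. Since $F'\ge1/r_*$, with strict inequality near zero, the maximiser is $A=0$ for $h\le1/r_*$.

For larger $h$, concavity of $F$ on the first two branches leaves one other candidate, $A=LT-\bar w/h^2$. There $hA-F(A)=hLT-aL-\Sigma T+\bar w/h$. This is negative at $h=1/r_*$, increases with $h$, and vanishes at $h_c$. \epf

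The transition is therefore discontinuous. It occurs strictly after the field $1/r_*$ at which the exponential tail becomes flat. Equation~(\ref{hc}) interpolates between $a/T$ for wide windows and $\Sigma/L$ for long ones. The latter has the form proposed in Refs.~\cite{BT,BLT} for infinite observation times.

\section{Surface tension and the low temperature limit}
\label{sec:tension}

The operator $\cL_{a/2}$ is self-adjoint, and (\ref{form}) gives
\begin{equation}
E(\psi)\equiv-\langle\psi,\cL_{a/2}\psi\rangle=E_0(\psi)+\cD(\psi),\qquad E_0(\psi)=\|\sqrt\lambda\,\psi-\sqrt c\,\psi^1\|^2 .
\end{equation}
Hence $\Sigma\ge k\inf E(\psi)/\|\psi\|^2$. Put $\zeta=\sqrt\lambda-\sqrt c\in(0,1)$ and $\tilde\psi=\psi-\nu(\psi)$. Since $\sqrt c\,\|\tilde\psi^1\|\le\|\tilde\psi\|$, the triangle inequality gives $\zeta\|\psi\|\le\sqrt{E_0}+3\|\tilde\psi\|$. With (\ref{gap}) we find
\begin{equation}
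\Sigma\ge k\zeta^2/(1+9/\gamma)>0
\end{equation}
in both models. In the FA model the spin $\xi_1$ is always facilitated, which gives much sharper estimates.

\begin{theorem}\label{lowT}
In the FA model, at every temperature,
\begin{equation}
\frac{2\zeta^2}{2-c}\le\Sigma\le\frac{\zeta^2}{2}\big[1+c+(1+p)^2\big].
\label{bounds}
\end{equation}
As $c\to0$, uniformly for $0\le x\le1$,
\begin{equation}
\sigma(ax)=c^3\big[x(1-x)+O(\sqrt c)\big].
\label{parabola}
\end{equation}
\end{theorem}

\pf We have $\cD(\psi)\ge c\|\psi^1-\psi^0\|^2$, so
\begin{equation}
\|\psi^1\|\le\|\psi\|+\sqrt{1-c}\,\|\psi^1-\psi^0\|\le\|\psi\|+\sqrt{(1-c)\cD(\psi)/c}.
\label{psi1}
\end{equation}
Combine this with $\sqrt{E_0}\ge\sqrt\lambda\|\psi\|-\sqrt c\|\psi^1\|$ to get $\zeta\|\psi\|\le\sqrt{E_0}+\sqrt{(1-c)\cD}$. By the Cauchy-Schwarz inequality,
\begin{equation}
\frac{E(\psi)}{\|\psi\|^2}\ge\frac{\zeta^2}{2-c}=\frac{c^3}{8}+O(c^4).
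\label{hardy}
\end{equation}
This is the lower bound in (\ref{bounds}).

Write $\Upsilon(x)=\cosh x-1$. For $\psi\ge0$ and bounded $U$, equation (\ref{form}) gives
\begin{equation}
\langle\psi e^{-U},\cL_\theta\,\psi e^{U}\rangle=-E(\psi)+2p\,\nu[\psi\psi^1\Upsilon(U^1-U-\kappa)]+2c\,\nu[\psi^0\psi^1\Upsilon(U^1-U^0)]+\mathcal{R}.
\label{ident}
\end{equation}
The remainder $\mathcal{R}$ collects the analogous terms for $\xi_2,\xi_3,\dots$. It is non-negative, and it vanishes if $U$ depends only on $\xi_1$. We use (\ref{ident}) twice, each time with $\psi e^U=\phi_t\equiv e^{t\cL_\theta}1$.

First fix $U=\kappa\xi_1/2$, so that the left side is $\frac12\frac{d}{dt}\|\psi\|^2$. By homogeneity we may estimate the right side for $\|\psi\|=1$. Then $\|\psi^0\|\le(1-c)^{-1/2}$ and $\nu[\xi_1\psi\psi^1]\le\sqrt c\,\|\psi^1\|^2$. The two $\Upsilon$ terms therefore add up to at most
\[
\tfrac12c\kappa^2\,[1+O(\sqrt c)]\max(1,\|\psi^1\|^2).
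\]
By (\ref{psi1}), $\|\psi^1\|^2\le1+c+2E/c^2$. Since $\kappa=O(c)$, the right side of (\ref{ident}) is at most $-[1-O(c)]E+c\kappa^2/2+O(c^{7/2})$. Using (\ref{hardy}), we obtain
\[
\sigma(\theta)\ge c^3/4-c\kappa^2-O(c^{7/2}).
\]

Next fix $\psi=1+\zeta\xi_1/(2\sqrt c)\ge1$, for which $E(\psi)=\frac14\zeta^2[1+c+(1+p)^2]$. The left side of (\ref{ident}) is now $\frac d{dt}\nu(\psi^2\ln\phi_t)$. Put $y=\nu(U^1-U^0)$, so that $\nu(U^1-U)=(1-c)y$. Since $p\ge c$ and $2\Upsilon(x)\ge x^2$, the two $\Upsilon$ terms add up to at least
\[
c\,[(1-c)y-\kappa]^2+cy^2\ge c\kappa^2/2 .
\]
Jensen's inequality gives $\ln z_t\ge\nu(\psi^2\ln\phi_t)/\|\psi\|^2-C$. Hence
\[
\sigma(\theta)\le[2E(\psi)-c\kappa^2]/\|\psi\|^2 .
\]
At $\kappa=0$ this yields the upper bound in (\ref{bounds}). For small $c$ the right side is $c^3/4-c\kappa^2+O(c^4)$. Since $\kappa=a(x-\frac12)$ and $a=c+O(c^2)$, equation (\ref{parabola}) follows. \epf

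At low temperature, the Wulff shape of the FA model is therefore a lens bounded by two parabolas, with
\begin{equation}
\Sigma\sim c^3/4,\qquad w\sim c^4/6,\qquad\bar w\sim c^4/12,\qquad v_*\sim c^2/4 .
\end{equation}
This determines the large-window form of the scaling function proposed in Ref.~\cite{JGC}. Put $x=cL$, $y=c^3T$ and $r=\min(4x,y)$. Taking $N\to\infty$ and then $c\to0$,
\begin{equation}
-\ln\PP(m\le uc)\sim\begin{cases}
\sqrt{2xy(1-u)/3}, & xy(1-u)\le r^2/6,\\[2pt]
x+y/4-\sqrt{xyu/3}, & xyu\le r^2/12,\\[2pt]
r/6+xy(1-u)/r, & \hbox{otherwise}.
\end{cases}
\end{equation}
In the same limit, Corollary~\ref{bubble} becomes
\begin{equation}
-\ln P_{\rm bubble}(L,T)\sim cL+\frac{(c^2T/2-L)_+^2}{cT}.
\end{equation}
Compared with (\ref{ansatz}), the shape penalty is one-sided and its coefficient decays as $1/T$.

We have not estimated the $o(N)$ corrections, which can matter in small windows. At $\beta=1$, (\ref{bounds}) gives $0.0089<\Sigma<0.0116$. The window $L=60$, $T=320$ of Ref.~\cite{JGC} thus has $\Sigma T<4$, and (\ref{slope}) gives a gradient of about $70$, against the fitted value $87$. We have also shown only that the shapes (\ref{shape}) attain the optimal cost, and not that conditioned trajectories converge to them. Our proofs use detailed balance and one space dimension, so they do not cover the directed percolation variant of Ref.~\cite{JGC}.

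\appendix

\section{Entropy estimates}
\label{app:entropy}

We write $H(\cdot|\cdot)$ for relative entropy, and often use the inequality
\begin{equation}
\EE_QZ\le H(Q|P)+\ln\EE_Pe^Z .
\label{ent}
\end{equation}
Throughout, $N$ is large. The long gaps on the ring can be arranged in at most $(M^2+1)^{M/\rho}\le e^{N^{0.7}}$ ways. Each arrangement has probability at most $e^{-aG}$. So, for every law $\pi$ on configurations,
\begin{equation}
\nu(e^{aG})\le e^{N^{0.7}},\qquad a\,\pi(G)\le H(\pi|\nu)+N^{0.7}.
\label{count}
\end{equation}
Put $\psi=\sqrt{d\pi/d\nu}$ and $D(\pi)=\cD(\psi)$. Part (b) below is a converse to (\ref{count}): when $D$ is moderate, the long gaps account for almost all of the entropy.

\begin{lemma}\label{static}
Uniformly in $\pi$, and for each local $O$ that vanishes on the empty configuration:
\begin{itemize}
\item[(a)] $\pi(\cN)\le C[1+D(\pi)]$;
\item[(b)] $H(\pi|\nu)\le a\,\pi(G)+N^{0.7}[1+D(\pi)]$;
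\item[(c)] $\pi\big(|\sum_{i=1}^LO_i-\nu(O)(L-V)|\big)\le o(N)+N^{0.7}D(\pi)$.
\end{itemize}
\end{lemma}

\pf For an interval $I$, let $j_I$ be the length of the empty run at its left end. Let $\bar\psi$ be the conditional mean of $\psi$ given $j_I$ and the spins outside $I$. Given $j_I$, the spins after the first excitation are in equilibrium, and the first of them is facilitated. By (\ref{gap}),
\begin{equation}
\|\psi-\bar\psi\|^2\le D_I/\gamma,
\label{local}
\end{equation}
where $D_I$ is the part of $D$ that comes from sites in $I$. If an event $\mathcal{A}$ depends only on the spins in $I$, and $\nu(\mathcal{A}|j_I)\le q$ for all $j_I$, it follows that
\begin{equation}
\pi(\mathcal{A})\le2q+2D_I/\gamma .
\label{rare}
\end{equation}

(a) Cover the ring by intervals of length $2\rho$, with bounded overlap, so that any $\rho+1$ consecutive sites lie in one of them. Let $\mathcal{A}$ be the event that $I$ contains an excitation followed by $\rho$ empty sites. An interval contains at most one such pattern. Apply (\ref{rare}) with $q=2\rho e^{-a\rho}$, and sum over the intervals.

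(b) Partition the ring into blocks with lengths between $b=\lceil N^{2/3}\rceil$ and $2b$. Since $\nu$ is a product measure, entropy tensorises:
\[
H(\pi|\nu)\le\sum_I\nu\big[\psi^2\ln\big(\psi^2/\nu_I(\psi^2)\big)\big],
\]
where $\nu_I$ averages over block $I$.

Each value $j$ of $j_I$ has probability at least $ce^{-aj}$, so $\bar\psi^2\le c^{-1}e^{aj_I}\nu_I(\psi^2)$. Where $\psi\le2\bar\psi$, the logarithm is therefore at most $aj_I+\ln(4/c)$. Elsewhere $\psi^2\le4(\psi-\bar\psi)^2$, and the logarithm is at most $Cb$. By (\ref{local}), block $I$ contributes at most $a\,\pi(j_I)+C+CbD_I$. To conclude, use $\sum_Ij_I\le G+\rho M/b$.

(c) Use the same blocks. At most $2\cN+2$ of them straddle an end of a long gap or of the window, and each contributes at most $Cb$. A block inside a long gap contributes $O(1)$.

Every other block in the window has $j_I<\rho$. Let $\mathcal{A}$ be the event that $j_I<\rho$ and that the sum of the $O_i$ supported in $I$ differs from $|I|\nu(O)$ by more than $\epsilon b$. By Chebyshev's inequality, (\ref{rare}) holds with $q=o(1)$. Summing and using (a), we get the bound $C\epsilon N+o(N)+CbD$. Now let $\epsilon\to0$. \epf

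The next bound is a standard consequence of the Feynman-Kac formula \cite{KL}.

\begin{lemma}\label{fisher}
If a law $Q$ on trajectories has one-time marginals $\pi_t$, then $\int_0^TD(\pi_t)\,dt\le H(Q|\PP)$.
\end{lemma}

\pf Let $\cL$ be the generator on the ring. Put $\phi_t=\sqrt{d\pi_t/d\nu}+\epsilon$ and $U_t=-\cL\phi_t/\phi_t$. The self-adjoint operator $\cL+U_t$ has non-negative off-diagonal entries and the positive null vector $\phi_t$. It is therefore negative semidefinite, and $\EE\exp\int_0^TU_t(n(t))\,dt\le1$. By (\ref{ent}), $\int\pi_t(U_t)\,dt\le H(Q|\PP)$. Let $\epsilon\to0$. \epf

\noindent\emph{Proof of Proposition~\ref{replace}.} The sum over flips in $\mathcal{O}$ differs from its compensator by a martingale with bounded jumps, which occur at rate at most $L$. A difference of order $N^2$ is therefore negligible. The compensator is the integral of a local function that vanishes on the empty configuration. So we may assume that $O'=0$.

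Suppose that one of the two events is not negligible, and let $Q$ be $\PP$ conditioned on it. Along a subsequence, $H(Q|\PP)\le CN$. Lemmas~\ref{static} and~\ref{fisher} then give
\[
\EE_Q\Big|\ut-1+\frac1{LT}\int V\,dt\Big|\to0,\qquad N'\,\EE_Q\int\cN\,dt=o(N^2).
\]
This contradicts the definition of $Q$. \epf

\section{Proof of Proposition~\ref{upper}}
\label{app:upper}

Let $Q$ be $\PP$ conditioned on the event in the proposition. Its probability is $e^{-H}$, with $H=H(Q|\PP)$. We may assume that $H\le CN$, since otherwise there is nothing to prove. The marginals of $Q$ then satisfy
\begin{equation}
\int_0^T[D(\pi_t)+\pi_t(\cN)]\,dt\le CN,\qquad H(\pi_0|\nu)\ge y_N .
\label{apriori}
\end{equation}
We cut time into short steps and bound the entropy spent in each.

\emph{1. Choice of scales.} Fix a large integer $J$. Constants $C$ do not depend on it. For $\alpha\in\{5^{-2},\dots,5^{-J-1}\}$ put
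\[
R=N^{1-\alpha},\qquad s=N^{1-3\alpha},\qquad R_-=N^{1-4\alpha}.
\]
Call a gap \emph{intermediate} if its length is in $[R_-,2R]$, and \emph{giant} if it is longer. The $J$ intermediate ranges are disjoint and lie above $\rho$. By (\ref{apriori}) we can choose $\alpha$ so that the number $\cN^{\rm int}$ of intermediate gaps obeys $\int\pi_t(\cN^{\rm int})\,dt\le CN/J$.

Averaging over $t_0\in[0,s)$, we then find a grid $t_j=t_0+js$ in $[0,T]$ with
\begin{equation}
s\sum_j\big[D(\pi_{t_j})+\pi_{t_j}(\cN)+J\pi_{t_j}(\cN^{\rm int})\big]\le CN .
\label{grid}
\end{equation}
A subscript $j$ denotes a value at time $t_j$, and $\Delta G_j=G_{j+1}-G_j$.

\emph{2. Bad steps.} Let $Y_j$ count the flips during $[t_j,t_{j+1}]$ that alter a gap whose length, before or after the flip, is at least $R$. Such flips occur at rate at most $8M/R$. Since $sM/R^2=O(N^{-\alpha}\sqrt{\ln N})$, the Poisson tail bound gives
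\begin{equation}
\PP(Y_j\ge y\,|\,\hbox{past})\le N^{-\alpha y/2}\qquad(y\ge R).
\label{Y}
\end{equation}

Call step $j$ \emph{bad} if there is an intermediate gap at $t_j$ or $t_{j+1}$, or if $G_j\ge M/2$, or if $Y_j\ge R$. The first case is controlled by (\ref{grid}). The second has $Q$-probability $O(N/M)=o(1)$, by (\ref{count}). For the third, let $Z$ be the number of steps with $Y_j\ge R$. By (\ref{Y}), $\EE\,e^{RZ}\le2$, so (\ref{ent}) gives $\EE_QZ\le CN/R$. Altogether,
\begin{equation}
s\,\EE_Q(\hbox{number of bad steps})\le CN/J+o(N).
\label{bad}
\end{equation}

\emph{3. One step.} Let $\chi_j$ be the indicator that there is a giant gap at time $t_j$. Call step $j$ \emph{regular} if $\chi_j=1$ and the step is not bad. Define
\[
Z_j=\begin{cases}s\,\Phi(\Delta G_j/s)-aR_-(\cN_j+\cN_{j+1})&\hbox{on regular steps},\\ a(\Delta G_j)_+&\hbox{otherwise}.\end{cases}
\]
We claim that
\begin{equation}
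\EE\,e^{aG_j+Z_j}\le e^{o(s)}.
\label{onestep}
\end{equation}
If the step is not regular, the exponent is $a\max(G_j,G_{j+1})$. By stationarity and (\ref{count}), this case contributes at most $2e^{N^{0.7}}=e^{o(s)}$.

On a regular step, a gap that is giant at either end stays longer than $R$ throughout, so it is giant at both ends. Let $\tilde G$ be the total length of the giant gaps. At both ends $0\le G-\tilde G\le R_-\cN$. Hence
\[
aG_j+Z_j\le a\tilde G_j+\max_\theta\,[\theta\,\Delta\tilde G_j+s\sigma(\theta)].
\]
At the price of an additive constant, we restrict $\theta$ to $M+1$ equally spaced values. We then sum over these values, and over the at most $e^{N^{0.7}}$ possible sets $\Gamma$ of giant gaps at time $t_j$. The event $\mathcal{A}_\Gamma$ that all intervals of $\Gamma$ are gaps has probability at most $e^{-a\tilde G_j}$. So it suffices to show, uniformly in $\theta$ and $\Gamma$, that
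\begin{equation}
\EE\big[e^{\theta\Delta\tilde G_j};\ \hbox{regular, with giant gaps }\Gamma\ \big|\ \mathcal{A}_\Gamma\big]\le e^{-s\sigma(\theta)+o(s)}.
\label{islands}
\end{equation}

Call the arcs between the gaps of $\Gamma$ \emph{islands}. Given $\mathcal{A}_\Gamma$ they are independent, with excited end sites and equilibrium interiors. While the gaps of $\Gamma$ have length at least two, each island evolves as if it were alone on an empty line. So the left side of (\ref{islands}) is at most the product over islands of $\EE\,e^{-\theta(d'-d)}$. Here $d$ and $d'$ are the widths of an isolated island at times $0$ and $s$.

An isolated island, considered up to translation, is reversible for the weights $\lambda^{\sum_in_i}$. The total weight of width $d$ is $c^2e^{ad}$ for $d\ge2$, and $ce^a$ for $d=1$. The probability of passing from width $d$ to width $d'$ is therefore at most $c^{-1}e^{a(d'-d)}$. Each factor in the product is thus at most $1+M/c$. There are at most $M/R$ islands, and $(1+M/c)^{M/R}=e^{o(s)}$.

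One factor is much smaller. Since $G_j<M/2$, and there are as many islands as giant gaps, some island is wider than $2R$. Couple its $k$ mobile ends to independent copies of the wall in (\ref{sigma}). Each copy shares the island's spins and clocks on its own side of the midpoint. The coupling fails only if a wall or a disturbance travels a distance $R/3$ in time $s$, which has probability at most $(Cs/R)^{R/3}$. By the Cauchy-Schwarz inequality, this island's factor is at most $z_s(\theta)^k+e^{-R}$. With (\ref{unif}), this proves (\ref{islands}) and hence (\ref{onestep}).

\emph{4. Summing the steps.} Let $H_{[t,t']}$ be the relative entropy of the laws $Q$ and $\PP$ restricted to $[t,t']$. Put $H_j=H_{[t_j,t_{j+1}]}-H(\pi_{t_j}|\nu)$. Since $\PP$ is Markov, the chain rule and convexity give $H\ge H_{[0,t_0]}+\sum_jH_j$.

By (\ref{ent}), (\ref{onestep}) and Lemma~\ref{static}(b),
\[
\EE_QZ_j\le H_j+o(s)+N^{0.7}[1+D(\pi_{t_j})].
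\]
By (\ref{grid}), the errors sum to $o(N)$. Also, $H_{[0,t_0]}$ is at least $H(\pi_0|\nu)$ and at least $H(\pi_{t_0}|\nu)$. Taking a convex combination and using (\ref{count}),
\[
H_{[0,t_0]}\ge(1-\vartheta/a)y_N+\vartheta\,\EE_QG(t_0)-N^{0.7}.
\]

Now define the non-negative variable
\[
\hat S=\vartheta G(t_0)+\sum_j\max_{0\le\theta\le a}\,[\theta\Delta G_j+\chi_js\sigma(\theta)].
\]
Its $j$th term exceeds $Z_j$ by at most $aR_-(\cN_j+\cN_{j+1})$, plus $s\Sigma$ if the step is bad. Using (\ref{grid}), (\ref{bad}) and $R_-=o(s)$, we conclude that
\begin{equation}
H\ge(1-\vartheta/a)y_N+\EE_Q\hat S-CN/J-o(N).
\label{sum}
\end{equation}

\emph{5. Comparison with $\cW_\vartheta$.} By (\ref{Y}), outside a negligible event, $Y_j\le N'/2$ on every step and on the two incomplete steps at the ends of $[0,T]$. Since $H\le CN$, this holds with $Q$-probability $1-o(1)$.

Let $\hat G$ interpolate the $G_j$ linearly, and be constant on the incomplete steps. On the event just described, a gap of length $l>N'$ has length at least $l-N'/2>2R$ at the neighbouring grid times. So $\hat G\ge G^*$, and $\chi_j=1$ whenever $G^*>0$ at some time in step $j$. For any function $\theta(\cdot)$ allowed in (\ref{W}),
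\[
\hat S\ge\vartheta\hat G(0)+\int_0^T\theta\,\frac{d\hat G}{dt}\,dt+\int_{\{G^*>0\}}\sigma(\theta)\,dt-2s\Sigma .
\]
The first two terms add up to $\int\hat G\,|d\theta|$. Hence $\hat S\ge\cW_\vartheta[G^*]-2s\Sigma$, and $\EE_Q\hat S\ge x_N-o(N)$. Insert this in (\ref{sum}), and let $J\to\infty$ after $N\to\infty$. \epf

\section{Proof of Proposition~\ref{lower}}
\label{app:lower}

We steer a wall by joining pieces of tilted trajectories. To join them, we must know that each piece begins and ends near equilibrium. Proposition~\ref{upper} supplies this information. Put
\[
\phi_t^\theta=e^{t\cL_\theta}1,\qquad B_t^\theta=\{\xi:\ \phi_t^\theta(\xi)>e^{\epsilon t}z_t(\theta)\}.
\]

\begin{lemma}\label{clean}
For $0<\theta<a$ and $\epsilon>0$,
\[
\nu\big(\phi_t^\theta\,\mathbf{1}_{B_t^\theta}\big)\le\exp\big[-t\sigma(\theta)/k-(1-\theta/a)\epsilon t+o(t)\big].
\]
\end{lemma}

\pf The $k$th power of the left side is the mean of $e^{-\theta x}$ over $k$ independent walls, restricted to initial conditions in $B_t^\theta$. Here $x$ is their total advance. For a sufficiently large constant $K$, we may discard trajectories in which a wall jumps more than $Kt$ times.

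Set $N=T=t$. By (\ref{speed}), averaging $\phi_t^\theta$ over all but the first $M/4$ spins changes it by a uniformly negligible amount. By Markov's inequality, $B_t^\theta$ is therefore contained in a set $\tilde B$ that depends only on those spins and has $\nu(\tilde B)\le2e^{-\epsilon t}$.

Condition the ring to have a gap of length $l=\lceil3Kt\rceil$ at a given position. This has probability $c^2e^{-al}$. Outside a negligible event, the $k$ mobile walls of this gap agree with the independent walls for as long as each has made at most $Kt$ jumps.

Let $B_N$ be the event that the gap is present and that the spins behind each mobile wall lie in $\tilde B$. Then $\nu(B_N)\le2^ke^{-al-k\epsilon t}$. If the total advance is $x$, choosing the constant function $\theta$ in (\ref{W}) shows that
\[
\cW_\theta[G^*]\ge\theta(l-x-N')+t\sigma(\theta).
\]
Apply Proposition~\ref{upper} with $\vartheta=\theta$, and divide by $c^2e^{-al}$. The terms in $l$ cancel. The retained trajectories with total advance $x$ thus have probability at most
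\[
\exp[\theta x-t\sigma(\theta)-k(1-\theta/a)\epsilon t+o(t)].
\]
The error is uniform in $x$, because the proposition holds for arbitrary sequences. Multiply by $e^{-\theta x}$ and sum over the $O(t)$ values of $x$. \epf

\emph{1. One piece.} Let $\theta\in(0,a)$ be a point where $\sigma$ is differentiable, and put $v=\sigma'(\theta)/k$. Fix $\epsilon>0$, and let $t\to\infty$ along a sequence that attains the upper limit in (\ref{sigma}). Let $\mathcal{G}$ be the event that
\[
\xi(0)\notin B_t^\theta,\qquad\xi(t)\notin B_t^{a-\theta},\qquad|X_t-vt|\le\epsilon t,
\]
and that the wall jumps at most $Kt$ times, with $K$ large.

Under the law tilted by $e^{-\theta X_t}/z_t(\theta)$, the probability of $\mathcal{G}$ tends to one. The first two conditions follow from Lemma~\ref{clean}, since $\xi(0)$ and $\xi(t)$ have densities $\phi_t^\theta/z_t$ and $\phi_t^{a-\theta}/z_t$. The third follows from the exponential Chebyshev inequality, using (\ref{unif}) at nearby values of $\theta$. The last is a Poisson tail bound.

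Define the positive operator
\[
\mathcal{K}\psi(\xi)=z_t(\theta)^{-1}\,\EE_\xi\big[e^{-\theta X_t}\psi(\xi(t));\ \mathcal{G}\big].
\]
For large $t$ in the sequence, $q\equiv\langle1,\mathcal{K}1\rangle\ge1/2$. By construction $\mathcal{K}1\le e^{\epsilon t}$ and $\mathcal{K}^\dagger1\le e^{\epsilon t}$. The Schur test then gives $\|\mathcal{K}\|\le e^{\epsilon t}$.

Before and after this motion we insert a pause of length $t_p=2\epsilon t/\gamma$. During a pause, the clocks at the wall and at the site ahead of it are required not to ring. This has probability $e^{-2t_p}$. Meanwhile $\xi$ evolves by a Markov operator $\mathcal{P}$. If $\Pi$ is the projection on constants, (\ref{gap}) gives $\|\mathcal{P}-\Pi\|\le e^{-2\epsilon t}$.

We now fix $t\ge1/\epsilon$ in the sequence, so large that $z_t(\theta)\ge e^{-t\sigma(\theta)/k-\epsilon t}$ and
\begin{equation}
\|\mathcal{M}-q\Pi\|\le2e^{-\epsilon t}\le\tfrac1{16},\qquad\mathcal{M}\equiv\mathcal{P}\mathcal{K}\mathcal{P}.
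\label{M}
\end{equation}
A \emph{piece} consists of a pause, the event $\mathcal{G}$, and a second pause. It lasts a time $t[1+O(\epsilon)]$ and moves the wall by $t[v+O(\epsilon)]$. Since $\Phi(-kv)=\sigma(\theta)-k\theta v$, the untilted transition kernel restricted to a piece is at least
\begin{equation}
e^{-4t_p}z_t(\theta)e^{\theta(v-\epsilon)t}\,\mathcal{M}\ \ge\ e^{-t[\Phi(-kv)/k+C\epsilon]}\,\mathcal{M}.
\label{piece}
\end{equation}

\emph{2. Joining pieces.} Suppose that $\|\psi\|\le2\nu(\psi)$. By (\ref{M}),
\[
\nu(\mathcal{M}\psi)\ge(q-\tfrac18)\nu(\psi)\ge\tfrac13\nu(\psi),\qquad
\|\mathcal{M}\psi\|\le(q+\tfrac18)\nu(\psi)\le2\nu(\mathcal{M}\psi).
\]
By induction, $\langle1,\mathcal{M}_1\cdots\mathcal{M}_j1\rangle\ge3^{-j}$ for any such operators, even with different values of $\theta$. Extra pauses do not affect this bound, since $\mathcal{P}$ preserves means and does not increase norms.

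Let $x(t')=Nx_0(t'/N)$ start at zero and be piecewise linear, with slopes of the form $\sigma'(\theta)/k$. Fill each segment with the corresponding pieces, and complete it by a pause of bounded length. The wall then stays within $O(\epsilon N)+O(1)$ of $x$. There are $O(\epsilon N)$ pieces. Using (\ref{piece}) and letting $\epsilon\to0$ after $N\to\infty$, we find for each $\delta>0$ that
\begin{equation}
\PP\Big(\sup_{t'\le\Theta}|X_{t'}-x(t')|\le\delta N/2\Big)\ge\exp\Big[-\frac1k\int_0^\Theta\Phi(-k\dot x)\,dt'-o(N)\Big].
\label{wall}
\end{equation}

This extends to every Lipschitz path with $k|\dot x|\le\sigma'(0^+)$. First approximate the path by a polygon, which does not increase the integral because $\Phi$ is convex. Each slope of the polygon, multiplied by $k$, lies between the one-sided derivatives of $\sigma$ at some interior point, or equals $\pm\sigma'(0^+)$. These one-sided derivatives are limits of values $\sigma'(\theta)$, and $v\mapsto\Phi(-v)$ is affine between them. A fine zigzag with admissible slopes therefore approximates both the path and the integral.

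\emph{3. Conclusion.} Start from a gap equal to the $2\delta N$-neighbourhood of $I_0$. This has probability $e^{-ag(0)-4a\delta N-O(1)}$. Apply (\ref{wall}) to each of its $k$ mobile walls, with $x(t')=[g(0)-g(t')]/k$. The gap then contains the $\delta N$-neighbourhood of $I_{t'}$ at all times, so its walls remain independent. Multiplying the probabilities proves Proposition~\ref{lower}. \epf

Finally, take $k\dot x$ in (\ref{wall}) to be a one-sided derivative of $\sigma$ at $\theta$. This gives $\liminf_tt^{-1}\ln z_t(\theta)\ge-\sigma(\theta)/k$, so the upper limit in (\ref{sigma}) is a limit.

\end{document}
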